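# Scaling law for the recurrence-time statistics of the extended standard map

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive the recurrence-time statistics (RTS) of the extended standard map, a three-dimensional volume-preserving map. Simulations of this map show a plateau proportional to the coupling $\delta$, followed by an exponential decay. On times of order $1/\delta$ we find that the RTS is a hyperbolic secant, with decay rate $\delta K_2/2K_1$ and a height fixed by the trapped area of the uncoupled map. No constant is fitted. For small $K_2/K_1$ we prove this law with an explicit error bound, for the nonintegrable map with its whole hierarchy of islands. At the previously simulated values $K_1=2.6$, $K_2=0.09$, the relative integrated error is at most $1.8\%$ plus twice the fraction of the trapped area not covered by smooth families of invariant curves. We also give an exponential upper bound at finite coupling, valid down to an explicit floor. For arbitrary $K_2$ we obtain a criterion for the plateau, and show that the law becomes exact in thin trapping tubes, each with its own explicit rate.

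## I. Introduction

Poincaré's theorem [1] guarantees that a volume-preserving motion returns to the region where it started, but does not say how long this takes. The distribution of return times is a standard probe of mixed phase spaces. In area-preserving maps it is observed to decay algebraically, because trajectories stick to a hierarchy of Kolmogorov–Arnold–Moser (KAM) islands [2,3]. The corresponding behavior in three dimensions is among the open questions listed by Meiss [4].

Most of what is known there is numerical. Power laws have been found near accelerator modes [5] and in the Arnold–Beltrami–Childress map [6]. Exponential times of flight have been related to stagnation points of steady flows [7].

For the extended standard map (ESM) [8,9], da Silva, Beims and Manchein [10] observed that a weak coupling $\delta$ to the third coordinate lets trajectories penetrate the islands. The RTS then develops a plateau of height proportional to $\delta$, whose fitted duration grows like $\delta^{-1.05}$. In most cases an exponential decay follows. They collapsed the curves by rescaling with $\delta$ and proposed a fitting formula, leaving the scaling function and its constants undetermined.

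The usual analytical tool for such problems is averaging, in which the flux through a closed unperturbed orbit is an adiabatic invariant [11,12]. A related flux balance has been used for systems with one regular and one chaotic component [13]. These approaches require a known ergodic decomposition of the fast motion. For the standard map with a mixed phase space, this decomposition is unknown.

In this work we avoid that requirement and obtain

$$
P_{cum}(\tau)\simeq\frac{\varepsilon m}{\pi|R|}\,\operatorname{sech}\frac{\varepsilon\tau}{2},\qquad \varepsilon=\frac{K_2}{K_1}\,\delta . \tag{1}
$$

Here $|R|$ is the volume of the recurrence region and $m$ is the area that never reaches it in the uncoupled map. Upper bounds come from volume preservation and a slow angle. Lower bounds come from a function that measures the depth of a point in the island hierarchy. The flux idea is taken from Refs. [11,12]. To our knowledge, Eq. (1) and the bounds below are new, and no part of the scaling law of Ref. [10] had been proved.

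Section II introduces coordinates adapted to trapped motion, and Sec. III develops the tools. The theorems are stated and proved in Sec. IV and compared with Ref. [10] in Sec. V. Section VI summarizes them and lists what remains open.

## II. The coupled maps model

The ESM acts on the unit three-torus by

$$
\begin{aligned}
p_{n+1}&=p_n+\tfrac{K_1}{2\pi}\sin2\pi x_n+\tfrac{\delta}{2\pi}\sin2\pi w_n,\\
w_{n+1}&=w_n+\tfrac{K_2}{2\pi}\sin2\pi x_n,\\
x_{n+1}&=x_n+p_{n+1}.
\end{aligned}\tag{2}
$$

We assume $3/2\le K_1<4$, $K_1\ne2,3$, $K_2>0$ and $0<\delta\le0.1$, and write

$$
\kappa=K_2/K_1,\qquad\beta=2\pi\kappa,\qquad\varepsilon=\kappa\delta .
$$

The recurrence region is the strip $R=\{|x|<1/2-Y\}$, with $0<Y\le0.3$. Reference [10] uses $K_1=2.6$ and $Y=0.3$.

Let $y_n=x_n-1/2$, $u_n=y_{n-1}$ and $z=(u,y)$. Both $x_n$ and $x_{n-1}$ lie outside $R$ exactly when $z_n$ lies in the square $Q=[-Y,Y]^2$. On $Q$ we regard $p=y-u$ as a real number and define

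$$
\theta=2\pi w-\beta p \pmod{2\pi}.
$$

We call $N=Q\times\mathbb T$ the trapping region. The invariant volume is $dz\,d\theta/2\pi$.

**Lemma 1.** *If two consecutive states lie in $N$, they are related by*

$$
z'=T\big(z+\varepsilon X(z,\theta)\big),\qquad\theta'=\theta-\varepsilon\sin(\theta+\beta p), \tag{3}
$$

*where*

$$
T(u,y)=(y,f(y)-u),\quad f(y)=2y-\tfrac{K_1}{2\pi}\sin2\pi y,\quad X=\big(-\beta^{-1}\sin(\theta+\beta p),\,0\big).
$$

*Proof.* By Eq. (2), the number $y_{n+1}+y_{n-1}-f(y_n)-\frac{\delta}{2\pi}\sin2\pi w_n$ is an integer. The function $f$ is odd and is convex on $[0,1/2]$. For $0\le y\le0.3$ it satisfies

$$
\tfrac13-\tfrac{\sqrt3}{\pi}\le f(y)\le\max\{0,f(0.3)\}\le0.373 .
$$

The integer therefore has modulus at most $0.6+0.373+0.016<1$, and it vanishes. This gives the first equation. In $\theta'-\theta$ the terms containing $\sin2\pi y$ cancel, which gives the second. ∎

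Equation (3) defines a volume-preserving diffeomorphism $\Phi$ of $\mathbb R^2\times\mathbb T$, which is a lift of the ESM. The area-preserving map $T$ is the uncoupled standard map. Note that $\operatorname{div}_zX=\cos(\theta+\beta p)$.

The trapped set of the uncoupled map and its area are

$$
\Lambda=\bigcap_{k\in\mathbb Z}T^kQ,\qquad m=|\Lambda| .
$$

Neither depends on $K_2$ or $\delta$.

## III. Methods

### A. Recurrence-time statistics

Let $P_{cum}(\tau)$ be the probability that a point chosen uniformly in $R$ has return time at least $\tau$. Let $S_n$ be the set of states whose iterates $0,\dots,n$ lie in $N$, and let $v_n=|S_n|$. This is the volume on which $n+2$ consecutive values of $x$ avoid $R$. Invariance of volume gives the identity behind Kac's lemma [14,15],

$$
|R|\,P_{cum}(n+3)=v_n-v_{n+1}. \tag{4}
$$

We study the nonincreasing function

$$
F_\delta(s)=\frac{|R|}{\varepsilon}\,P_{cum}\big(\lceil s/\varepsilon\rceil\big),\qquad s>0 .
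$$

For fixed $L$ and small $\delta$, the projection of $S_L$ to the $z$ plane lies in any prescribed neighborhood of the compact set $\bigcap_{k=0}^LT^{-k}Q$. This set contains $\Lambda$, and its area tends to $m$ as $L\to\infty$. The same holds for backward orbits. Summing Eq. (4), we obtain

$$
\limsup_{\delta\to0}\int_{s_0}^\infty F_\delta(s)\,ds\le m\qquad\text{for every }s_0>0. \tag{5}
$$

### B. The slow angle

Put

$$
b=2\beta Y,\qquad\lambda=\cos b,\qquad\eta=\frac{b^3}{24}+(1+b)\varepsilon .
$$

We say that the *drift condition* holds if $b<\pi/2$ and $\eta<\lambda$. In that case we set

$$
\alpha=\arcsin(\eta/\lambda),\qquad\mu=\lambda\cos\alpha .
$$

For $K_1=2.6$ and $Y=0.3$ the condition holds when $K_2\le0.96$ and $\delta\le0.01$. For any $K_2$ it holds when $Y$ and $\delta$ are small.

In statements about $\delta\to0$, these constants are evaluated at $\varepsilon=0$. Angles are represented in $[-\pi,\pi]$, and $x_+=\max(x,0)$.

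**Lemma 2.** *Assume the drift condition.*

*(i) There is an angle $\vartheta(z,\theta)$ that is $O(\varepsilon)$-close to $\theta$ in $C^1$, with $|\vartheta-\theta|\le\varepsilon b/2$, and has the following property. Along any orbit segment in $N$, the linear interpolation of $\vartheta_n$ in the time $s=\varepsilon n$ satisfies*

$$
\frac{d\vartheta}{ds}=-a(s)\sin\vartheta+r(s),\qquad\lambda\le a\le1,\quad|r|\le\eta . \tag{6}
$$

*(ii) Let $W\subset Q$ be $T$-invariant and of positive area, and let $\sigma_W$ be the mean of $e^{i\beta p}$ over $W$. Then*

$$
-h(\pi-|\theta|)\le\operatorname{Re}(e^{i\theta}\sigma_W)\le h(|\theta|),\qquad h(d)=\big[\cos\big((d-\alpha)_+\big)\big]_+ . \tag{7}
$$

*Proof.* Interpolating the sine at the Chebyshev nodes $0,\pm\sqrt3\,b/2$ gives $\gamma\in(0,1]$ such that $|\sin\xi-\gamma\xi|\le b^3/24$ for $|\xi|\le b$. Define

$$
\vartheta=\theta+\varepsilon\gamma\beta u\cos\theta .
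$$

Since $u'=y$ and $p=y-u$, Eq. (3) gives

$$
\frac{\vartheta'-\vartheta}{\varepsilon}=-\cos\beta p\,\sin\theta-(\sin\beta p-\gamma\beta p)\cos\theta+\gamma\beta y\,(\cos\theta'-\cos\theta).
$$

The last two terms are bounded by $b^3/24$ and $\varepsilon b/2$. During the step, the interpolated angle stays within $\varepsilon+\varepsilon b/2$ of $\theta$. This proves (i), with $a=\cos\beta p$.

For (ii), $p=u\circ T-u$ has zero mean on $W$. Hence $|\operatorname{Im}\sigma_W|\le b^3/24$. Also $\operatorname{Re}\sigma_W\ge\lambda$ and $|\sigma_W|\le1$. Thus $|\arg\sigma_W|\le\alpha$, and Eq. (7) follows. ∎

### C. Depth inside the islands

Consider an annulus smoothly foliated by closed curves $\Gamma_I$, labeled by the enclosed area $I$. A *family* is the collection of curves with labels in a compact set $\mathcal A$ without isolated points. We require each of these curves to be invariant under a power of $T$, with irrational rotation number.

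A *regular set* $\mathcal K$ is a finite disjoint union of families that lies in the interior of $Q$ and whose curves are permuted by $T$. It may contain islands around islands of any order. The discs bounded by its curves lie in $\Lambda$.

Regular sets are supplied by KAM theory in the following form [16–18]. Call an elliptic periodic point *nondegenerate* if its multiplier is not a root of unity of order at most four and its twist coefficient is nonzero. Then, for some $\nu>0$, the disc of radius $\rho$ about the point is filled up to area $O(\rho^{2+\nu})$ by invariant curves of the return map surrounding it. On these curves the motion is conjugate to a Diophantine rotation. Away from the point they form finitely many Whitney-smooth families, which extend to smooth foliations.

This applies to $z=0$. An oscillation $2\pi y_n\simeq B\cos n\Omega$ has $2\cos\Omega=2-K_1+K_1B^2/8+\cdots$, so the twist is nonzero. The resonant values of $K_1$ were excluded in Sec. II.

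For a regular set, define the *depth* and its distribution by

$$
\ell(z)=\sum_{\text{families}}\int_{\mathcal A}\mathbf 1[z\text{ inside }\Gamma_I]\,\frac{dI}{I},\qquad M(t)=|\{\ell>t\}| .
$$

The depth is $T$-invariant and locally constant off $\mathcal K$. Near a curve of $\mathcal K$ it equals a constant minus $\int^I\mathbf 1_{\mathcal A}\,dI/I$. It is therefore Lipschitz, and Eq. (3) gives

$$
|\ell(z')-\ell(z)|\le C\varepsilon . \tag{8}
$$

An orbit stays in $N$ for as long as its depth is positive.

Let $m_{reg}=\sup_{\mathcal K}|\mathcal K|$ be the area *covered* by regular curves, and $m_{isl}=\sup_{\mathcal K}M(0)$ the area *enclosed* by them. Then $0<m_{reg}\le m_{isl}\le m$.

**Lemma 3.** *(i) For every regular set, $\int_0^\infty M\,dt=|\mathcal K|$ and $e^tM(t)$ is nonincreasing. In particular $M(t)\le me^{-t}$.*

*(ii) There is $m_0>0$ such that $\sup_{\mathcal K}M(t)\ge m_0e^{-t}$ for all $t\ge0$.*

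*Proof.* The curves surrounding a point are nested, and the depth on one of them is the total weight $\int dI/I$ of those outside it. Hence $(\ell(z)-t)_+$ is the weight of the curves that surround $z$ and have depth above $t$. A curve of weight $dI/I$ surrounds area $I$, so integration over $z$ gives

$$
\int_t^\infty M(t')\,dt'=|\mathcal K\cap\{\ell>t\}|=:k(t).
$$

At $t=0$ this is the first claim. The difference $M-k$ is the area of $\{\ell>t\}\setminus\mathcal K$, which is nonincreasing in $t$. Since $k'=-M$, we get $dM\le-M\,dt$. This proves (i).

For (ii), take the KAM curves around $z=0$ with labels up to a small $I_0$. The missing labels in $(0,I)$ have length $O(I^{1+\nu/2})$, so their total weight $g=\int dI/I$ is finite. Use the curves with labels in $[I,I_0]$. The innermost one encloses area at least $I$, and inside it $\ell\ge\log(I_0/I)-g$. Thus $m_0=I_0e^{-g}$ works. ∎

The next lemma limits the speed at which the depth can change. It holds for every orbit, whatever happens in the resonances between the curves.

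**Lemma 4.** *Assume the drift condition, and fix $\mathcal K$ and $\Delta>0$. There is an integer $L$ such that, for small $\delta$, every segment of $L$ steps in $N$ satisfies*

$$
-\varepsilon L\,[h(|\theta_0|)+\Delta]\le\ell(z_L)-\ell(z_0)\le\varepsilon L\,[h(\pi-|\theta_0|)+\Delta]. \tag{9}
$$

*Proof.* The label $I$ is a smooth function near $\mathcal K$. The difference $I\circ T-I$ vanishes on $\mathcal K$. Because no curve is isolated, its gradient vanishes there too.

The measure $dl/|\nabla I|$ on a curve has mass one, since its mass is the derivative of the enclosed area with respect to $I$. As $T$ preserves area and, to first order, the label, it carries this measure to the corresponding one on the image curve. The rotation number is irrational, so this is the only invariant probability of the return map.

Put $G(z,\theta)=X\cdot\nabla I/I$. For a curve bounding a disc $D$, the divergence theorem gives

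$$
\oint G\,\frac{dl}{|\nabla I|}=\frac1{|D|}\int_D\cos(\theta+\beta p)\,dz .
$$

At fixed $\theta$, the mean of $G$ under any ergodic measure on $\mathcal K$ is therefore $\operatorname{Re}(e^{i\theta}\sigma_W)$, where $W$ is the union of $D$ and its images. These means obey Eq. (7). Consequently, for some $L$,

$$
-h(\pi-|\theta|)-\frac\Delta2\le\frac1L\sum_{k<L}G(T^k\zeta,\theta)\le h(|\theta|)+\frac\Delta2
$$

for all $\zeta\in\mathcal K$ and all $\theta$. Otherwise a limit of empirical measures on the compact set $\mathcal K\times\mathbb T$ would violate Eq. (7).

Fix this $L$ and put $\tilde z=T^{-L}z_L$. Then $\tilde z=z_0+O(\varepsilon)$ and $\ell(\tilde z)=\ell(z_L)$. If the straight segment from $z_0$ to $\tilde z$ misses $\mathcal K$, the depth is unchanged and Eq. (9) holds.

Otherwise choose $\zeta\in\mathcal K$ on that segment. Then $z_k=T^k\zeta+O(\varepsilon)$ and $\theta_k=\theta_0+O(\varepsilon)$ for $k\le L$. At these points $I\circ T-I=O(\varepsilon^2)$, so

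$$
I(\tilde z)-I(z_0)=\varepsilon I(\zeta)\sum_{k<L}G(T^k\zeta,\theta_0)+O(\varepsilon^2).
$$

Finally, $\ell(z_0)-\ell(\tilde z)=\int_{I(z_0)}^{I(\tilde z)}\mathbf 1_{\mathcal A}\,dI/I$. This is zero or has the sign of $I(\tilde z)-I(z_0)$, and its modulus is at most $(1+O(\varepsilon))\,|I(\tilde z)-I(z_0)|/I(\zeta)$. Equation (9) follows. ∎

## IV. Results

A formal calculation, not used in the proofs, shows what to expect. If the island were integrable and $\beta p$ negligible, averaging would give $\dot\theta=-\sin\theta$ and $\dot I=I\cos\theta$. An orbit would move inward until $|\theta|=\pi/2$ and then outward, keeping $I\sin\theta$ constant. It would stay longer than $s$ if its smallest label were below $m\operatorname{sech}(s/2)$. The flux of such orbits is $\varepsilon/\pi$ times this area, which gives Eq. (1).

### A. Plateaus

The first result does not need the drift condition. Let

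$$
A(\beta)=\int_\Lambda e^{i\beta p}\,dz .
$$

**Theorem 1.** *For every $K_2>0$ and $s>0$ we have $\limsup_{\delta\to0}F_\delta(s)\le m/s$. Moreover,*

$$
\lim_{s\downarrow0}\ \liminf_{\delta\to0}F_\delta(s)\ge\frac{|A(\beta)|-(m-m_{isl})}{\pi}. \tag{10}
$$

*Proof.* The upper bound follows from Eq. (5) and monotonicity.

Let $n=\lceil s/\varepsilon\rceil-3$, and let $\varphi(\theta)$ be smooth with values in $[0,1]$. Both $S_{n+1}$ and $\Phi S_{n+1}$ are subsets of $S_n$ of volume $v_{n+1}$. Hence

$$
\int_{S_{n+1}}[\varphi(\theta')-\varphi(\theta)]=\int_{\Phi S_{n+1}}\varphi-\int_{S_{n+1}}\varphi\le v_n-v_{n+1}=\varepsilon F_\delta(s).
$$

The integrand on the left is $-\varepsilon\varphi'(\theta)\sin(\theta+\beta p)+O(\varepsilon^2)$.

By Eq. (8), $S_{n+1}$ contains $\{\ell>Cs\}\times\mathbb T$. By Sec. III A, its projection exceeds $\Lambda$ by area $o(1)$. Each section of $S_{n+1}$ at fixed $\theta$ thus differs from $\Lambda$ by area at most $m-M(Cs)+o(1)$. It follows that

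$$
\liminf_{\delta\to0}F_\delta(s)\ge-\int\varphi'\,\operatorname{Im}(e^{i\theta}A)\frac{d\theta}{2\pi}-\big(m-M(Cs)\big)\int|\varphi'|\frac{d\theta}{2\pi}.
$$

Let $\varphi$ tend to the indicator of a half circle, dropping where $\operatorname{Im}(e^{i\theta}A)=|A|$ and rising at the opposite point. The right side tends to $[\,|A|-m+M(Cs)]/\pi$. Now let $s\downarrow0$ and take the supremum over $\mathcal K$. ∎

The function $A$ is entire and $A(0)=m>0$. So if the trapped set consists of islands, in the sense that $m_{isl}=m$, the RTS is of order $\delta$ at times of order $1/\delta$ for all but isolated values of $K_2$. Under the drift condition, the next theorem gives this conclusion without any hypothesis on $\Lambda$.

### B. Exponential decay

**Theorem 2.** *Assume the drift condition.*

*(a) For every $n\ge0$,*

$$
v_n\le4Y^2\cdot\frac2\pi\left[2\arctan e^{-\mu\varepsilon n/2}+\alpha+\frac{\varepsilon b}2\right]. \tag{11}
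$$

*When $\delta\to0$ and $n\to\infty$, the factor $4Y^2$ can be replaced by $m+o(1)$.*

*(b) For every regular set and every $s>0$,*

$$
\liminf_{\delta\to0}F_\delta(s)\ge F_{\mathcal K}(s):=\frac{\lambda-\eta}{\pi}\,M\!\left(\log\cosh\frac s2+4\alpha\right). \tag{12}
$$

*In particular, $\liminf_{\delta\to0}F_\delta(s)\ge c_0\operatorname{sech}(s/2)$ for all $s>0$, where $c_0=(\lambda-\eta)e^{-4\alpha}m_0/\pi>0$.*

*Proof of (a).* Put $d=|\vartheta|$. By Eq. (6), $\dot d\le-\lambda(\sin d-\sin\alpha)$, so $d$ decreases while it lies in $(\alpha,\pi-\alpha)$. On this interval define

$$
Z(d)=\frac{\sin\frac{d-\alpha}2}{\cos\frac{d+\alpha}2}.
$$

This function increases from $0$ to $\infty$ and satisfies

$$
Z(\pi-d)=\frac1{Z(d)},\qquad(\log Z)'=\frac{\cos\alpha}{\sin d-\sin\alpha}.
$$

Hence $\log Z$ decreases along the orbit at rate at least $\mu$.

Let $s=\varepsilon n$, and define $d_*\le\pi/2$ by $Z(d_*)=e^{-\mu s/2}$. If an orbit in $S_n$ has $d(0)\le\pi-d_*$, then $d(s)\le d_*$. Every orbit in $S_n$ therefore starts with $\theta$ within $d_*+\varepsilon b/2$ of $\pi$, or ends with $\theta$ within that distance of $0$.

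Each of these two slabs has volume at most $|Q|(d_*+\varepsilon b/2)/\pi$, and $\Phi^n$ preserves volume. Since $Z(d)\ge\tan\frac{d-\alpha}2$ for $\alpha<d\le\pi/2$, we have $d_*\le\alpha+2\arctan e^{-\mu s/2}$. This proves Eq. (11). The replacement of $|Q|$ by $m+o(1)$ follows from Sec. III A. ∎

*Proof of (b).* Fix $t>\log\cosh(s/2)+4\alpha$. Let $E$ be the set of states with $\ell(z)>t$ for which $|\vartheta|>\pi/2\ge|\vartheta'|$. We estimate its volume, show that its orbits are trapped for a long time, and then count them.

*Volume.* Near $d=\pi/2$, Eq. (6) gives $\dot d\le-(\lambda-\eta)+o(1)$. Above each $z$ with $\ell(z)>t$, the set $E$ thus contains two intervals of $\theta$, each of length $\varepsilon(\lambda-\eta-o(1))$. Therefore

$$
|E|\ge\frac\varepsilon\pi\,(\lambda-\eta-o(1))\,M(t).
$$

*Duration.* Measure the slow time $s'$ from the moment when $d=\pi/2$. The solution of $\dot d_0=-\sin d_0$ with $d_0(0)=\pi/2$ has $\cos d_0=\tanh s'$ and $\sin d_0=\operatorname{sech}s'$.

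While the orbit is in $N$ we have $\dot d\ge-\sin d-\eta$. Whenever $d<d_0$, the difference $d_0-d$ grows at rate at most $\eta$. Hence $d\ge d_0-\eta s'$. Concavity of the cosine on $[0,\pi/2]$ then gives

$$
h(d)\le\tanh s'+(\eta s'+\alpha)\operatorname{sech}s' .
$$

Using $\int_0^\infty s'\operatorname{sech}s'\,ds'\le2$, $\int_0^\infty\operatorname{sech}s'\,ds'=\pi/2$ and $\eta\le\alpha$, we obtain

$$
\int_0^{S}h(d)\,ds'\le\log\cosh S+4\alpha . \tag{13}
$$

Choose $S>s/2$ so that the right side is still below $t$. Apply Lemma 4 to successive blocks of $L$ steps, with $\Delta$ small, and use Eq. (8) within each block. The sum of the bounds in Eq. (9) is a Riemann sum for Eq. (13), with an additional error $S\Delta+o(1)$. By induction over the blocks, the depth stays positive up to time $S$, so the orbit stays in $N$.

In reversed time, $\pi-d$ obeys the same differential inequality. The other half of Eq. (9) then gives the same conclusion for the backward orbit. For small $\delta$, each point of $E$ thus lies on an excursion outside $R$ of at least $s/\varepsilon$ steps.

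*Counting.* At $d=\pi/2$ the derivative $\dot d$ is negative, so an excursion meets $E$ at most once. By Poincaré recurrence, almost every point of $E$ has an earlier iterate in $E$. Its backward orbit must therefore meet $R$.

Send each such point to its most recent iterate in $R$. This map is injective and preserves volume, and its image consists of points with return time at least $s/\varepsilon$. Hence $\varepsilon F_\delta(s)\ge|E|$.

Letting $\delta\to0$, then decreasing $t$ and using right continuity of $M$, proves Eq. (12). The last assertion follows from Lemma 3(ii). ∎

Equation (11) also bounds the RTS pointwise. Monotonicity and Eq. (4) give

$$
|R|\,P_{cum}\big(n+2+\lceil1/\varepsilon\rceil\big)\le\varepsilon v_n .
$$

Take $K_1=2.6$, $K_2=0.09$, $Y=0.3$ and $\delta\le10^{-4}$. Then $b\approx0.1305$, $\mu>0.9914$ and $\alpha+\varepsilon b/2<10^{-4}$. Thus $v_n\le0.46\,(e^{-0.0171\delta n}+5\times10^{-5})$, and

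$$
P_{cum}(\tau)\le\delta\left(0.066\,e^{-0.0171\,\delta\tau}+2\times10^{-6}\right)\qquad\text{for }\tau\ge30/\delta. \tag{14}
$$

The lower bound in Theorem 2(b) decays at the rate $\varepsilon/2\approx0.0173\,\delta$. The two rates differ by about one percent.

### C. Scaling

We now identify the scaling function. Put

$$
F_*(s)=\frac m\pi\operatorname{sech}\frac s2,\qquad\text{so that}\quad\int_0^\infty F_*\,ds=m .
$$

**Theorem 3.** *Under the drift condition, for every $s_0>0$,*

$$
\limsup_{\delta\to0}\int_{s_0}^\infty|F_\delta-F_*|\,ds\le2(m-m_{reg})+2(1-\lambda+\eta+4\alpha)\,m . \tag{15}
$$

*For $K_1=2.6$, $K_2=0.09$ and $Y=0.3$, the last term is less than $0.018\,m$.*

*Proof.* Fix $\mathcal K$. Lemma 3(i) gives $F_{\mathcal K}\le F_*$. We first bound the integral of $F_{\mathcal K}$ from below.

Give $s$ the probability density $\pi^{-1}\operatorname{sech}(s/2)$, and put $t=\log\cosh(s/2)$. Then

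$$
\operatorname{Prob}(t>t_0)=\frac2\pi\arcsin e^{-t_0}\le e^{-t_0}.
$$

The function $H(t)=e^tM(t+4\alpha)$ is nonincreasing. Its mean under this distribution is therefore at least its mean under the density $e^{-t}$. Using Lemma 3(i) again,

$$
\int_0^\infty F_{\mathcal K}\,ds=(\lambda-\eta)\langle H\rangle\ge(\lambda-\eta)\int_{4\alpha}^\infty M\,dt\ge(\lambda-\eta)\big(|\mathcal K|-4\alpha m\big). \tag{16}
$$

Next write

$$
|F_\delta-F_{\mathcal K}|=F_\delta-F_{\mathcal K}+2(F_{\mathcal K}-F_\delta)_+ .
$$

By Eq. (12) and dominated convergence, the integral of the last term tends to zero. Equation (5), with any $s_1\in(0,s_0)$, gives

$$
\limsup_{\delta\to0}\int_{s_0}^\infty|F_\delta-F_{\mathcal K}|\,ds\le m-\int_{s_1}^\infty F_{\mathcal K}\,ds .
$$

Let $s_1\downarrow0$ and add $\int_0^\infty(F_*-F_{\mathcal K})\,ds$. The left side of Eq. (15) is then at most $2\big(m-\int_0^\infty F_{\mathcal K}\,ds\big)$. Insert Eq. (16) and let $|\mathcal K|\to m_{reg}$.

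Finally, $2(1-\lambda+\eta+4\alpha)\le b^2+10\alpha$. At the stated parameters, $b^2<0.01703$ and $\alpha<9.4\times10^{-5}$. ∎

As $K_2\to0$, the second term in Eq. (15) vanishes. The remaining error involves only the trapped area outside regular curves, such as chaotic layers enclosed in the islands. The curves of secondary islands count toward $m_{reg}$ at every order. The hierarchy thus contributes to the amplitude in Eq. (1) without changing its shape.

### D. Trapping tubes for arbitrary $K_2$

Let $z_0,\dots,z_{q-1}$ be a nondegenerate elliptic periodic orbit of $T$ in the interior of $[-0.3,0.3]^2$. Define

$$
\sigma=\frac1q\sum_{j=0}^{q-1}e^{i\beta p_j}.
$$

Replace $Q$ by the union $Q_\rho$ of the closed discs of radius $\rho$ about these points. Take as recurrence region $R$ the complement of the tube $Q_\rho\times\mathbb T$, and let $m_\rho$ be the trapped area of $T$ in $Q_\rho$.

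**Theorem 4.** *For every $K_2>0$ with $\sigma\ne0$, and all $0<s_0<s_1$,*

$$
\lim_{\rho\to0}\ \limsup_{\delta\to0}\ \sup_{s_0\le s\le s_1}\left|\frac{\pi|R|}{\varepsilon|\sigma|m_\rho}\,P_{cum}\!\left(\left\lceil\frac s{\varepsilon|\sigma|}\right\rceil\right)-\operatorname{sech}\frac s2\right|=0. \tag{17}
$$

*Proof.* The new recurrence region only shifts the time index in Eq. (4) by one. The proofs of Lemma 4, Theorem 2(b) and Theorem 3 use the drift condition only through Lemma 2. It is therefore enough to establish the analogue of that lemma and to estimate $m_\rho-m_{reg}$.

Choose complex numbers $\psi_j$, indexed cyclically, with $\psi_{j+1}-\psi_j=e^{i\beta p_j}-\sigma$. This is possible because the right sides sum to zero. On the $j$th disc put

$$
\vartheta=\theta+\arg\sigma+\varepsilon\operatorname{Im}(e^{i\theta}\psi_j).
$$

For small $\rho$ and $\delta$, an orbit in the tube visits the discs cyclically. Equation (3) then gives

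$$
\vartheta'-\vartheta=-\varepsilon|\sigma|\sin\vartheta+O(\varepsilon\rho+\varepsilon^2).
$$

An invariant subset $W\subset Q_\rho$ has equal area in each disc, so $\sigma_W=\sigma+O(\rho)$.

Replace $\theta$ by $\theta+\arg\sigma$, and use the time step $\tilde\varepsilon=\varepsilon|\sigma|(1+C\rho)$ with $C$ large enough. Then Eq. (6) holds with $\lambda=1-O(\rho)$ and $\eta,\alpha=O(\rho)$. Equation (7) holds for $(\varepsilon/\tilde\varepsilon)\,e^{-i\arg\sigma}\sigma_W$, which is the mean that now enters Lemma 4. Hence Eq. (15) holds, with a last term of size $O(\rho)\,m_\rho$.

KAM curves cover $Q_\rho$ up to area $O(\rho^{2+\nu})$. Orbits on these curves are dense, so each curve is either entirely trapped or contains no trapped point. The trapped curves, apart from the outermost, lie in the interior of $Q_\rho$. Therefore $m_\rho-m_{reg}=O(\rho^{2+\nu})$, while $m_\rho\ge c\rho^2$.

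Dividing Eq. (15) by $m_\rho$ gives convergence in the integral norm. For monotone functions with a continuous limit, this implies uniform convergence on compact subsets of $(0,\infty)$. Since $\tilde\varepsilon/(\varepsilon|\sigma|)\to1$, Eq. (17) follows. ∎

Each thin tube thus has the decay rate $\varepsilon|\sigma|/2$. The central tube has $\sigma=1$.

For $K_1=2.6$ there is also a period-4 orbit,

$$
2\pi y_n=\xi_*,\ \xi_*,\ -\xi_*,\ -\xi_*,\qquad K_1\sin\xi_*=2\xi_*,\qquad\xi_*\approx1.2215 .
$$

Its Jacobian is the same at all four points, with trace $f_1=2-K_1\cos\xi_*\approx1.110$. The orbit is elliptic and its multiplier is approximately $e^{2\pi i(0.625)}$, away from all resonances of order at most four. A third-order Lindstedt expansion gives, for an oscillation of amplitude $B$ in $2\pi y$,

$$
2\cos\Omega-f_1\simeq\frac{B^2}8\left[K_1\cos\xi_*-\frac{4\xi_*^2\,(5-2f_1^2)}{f_1(3-f_1^2)}\right]\approx-0.85\,B^2 .
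$$

The orbit is therefore nondegenerate. Along it $\beta p$ takes the values $0,-2\kappa\xi_*,0,2\kappa\xi_*$, so

$$
\sigma=\cos^2(\kappa\xi_*). \tag{18}
$$

## V. Comparison with the simulations

Reference [10] fits the late decay by a constant times $\delta\exp(-c\,10^{-2}\delta\tau)$. The exponential part of Eq. (1) corresponds to $c=50K_2/K_1$, which is about $1.73$ for $K_2=0.09$. The hyperbolic secant describes the plateau, the crossover and the decay with a single expression.

Under the drift condition, Theorems 1 and 2(b) also fix the duration of the plateau. The time at which $P_{cum}$ falls below a fixed, sufficiently small multiple of $\delta$ lies between two constant multiples of $1/\delta$. Measured in this way, the exponent fitted as $1.05$ is exactly $1$.

Table I evaluates the rates of Theorem 4 for the four values of $K_2$ used in Ref. [10].

**Table I.** Decay rates of thin tubes for $K_1=2.6$, in units of $\delta$.

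| $K_2$ | 0.09 | 2.6 | 4.9 | 8.8 |
|---|---|---|---|---|
| Central tube | 0.0173 | 0.500 | 0.942 | 1.69 |
| Period-4 tube | 0.0173 | 0.0586 | 0.420 | 0.505 |

For $K_2=0.09$ the two rates nearly coincide, and Ref. [10] reports a single exponential. For $K_2=2.6$ the period-4 tube empties about $8.5$ times more slowly than the central one. This is consistent with the second exponential, called $\mathbf O_3'$ in Ref. [10], which was seen at that value and attributed to the period-4 islands. For the three larger values of $K_2$, we have not proved that these tubes are reached from the original strip.

## VI. Conclusion

We have derived the scaling function of the RTS of the extended standard map, with its height and decay rate, and bounded its error for the nonintegrable dynamics. For $K_1=2.6$, $K_2=0.09$ and the recurrence region of Ref. [10], the bounds (12), (14) and (15) hold without unproved assumptions. For any $K_2$, the same law is exact in the limit of thin tubes, with a rate given by a finite sum over the periodic orbit.

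Several questions remain open.

- The irregular area $m-m_{reg}$ in Eq. (15) has not been evaluated for the full island.
- Equation (11) has a floor, of order $(K_2/K_1)^3$ for small $\delta$. It does not establish exponential decay as $\tau\to\infty$ at fixed $\delta$, and it does not decide the mixing conjecture of Ref. [10].
- For $K_2=2.6$, $4.9$ and $8.8$ with the original strip, we obtain only Theorem 1. The abrupt break and the $\tau^{-1/2}$ regime observed at $K_2=4.9$ are not covered.

## References

[1] H. Poincaré, Acta Math. **13**, 1 (1890).

[2] B. V. Chirikov and D. L. Shepelyansky, Physica D **13**, 395 (1984).

[3] J. D. Meiss and E. Ott, Physica D **20**, 387 (1986).

[4] J. D. Meiss, Chaos **25**, 097602 (2015).

[5] J. D. Meiss, N. Miguel, C. Simó and A. Vieiro, Nonlinearity **31**, 5615 (2018); arXiv:1802.10484.

[6] S. Das and A. Bäcker, Phys. Rev. E **101**, 032201 (2020); arXiv:1911.08207.

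[7] F. Raynal and P. Carrière, Phys. Fluids **27**, 043601 (2015); arXiv:1412.5295.

[8] I. Mezić, Physica D **154**, 51 (2001).

[9] Z. Levnajić and I. Mezić, Chaos **20**, 033114 (2010); arXiv:0805.4221.

[10] R. M. da Silva, M. W. Beims and C. Manchein, Phys. Rev. E **92**, 022921 (2015); arXiv:1510.02955.

[11] J. H. E. Cartwright, M. Feingold and O. Piro, Physica D **76**, 22 (1994); arXiv:chao-dyn/9410005.

[12] D. L. Vainchtein, A. I. Neishtadt and I. Mezić, Chaos **16**, 043123 (2006); arXiv:nlin/0604047.

[13] V. Gelfreich, V. Rom-Kedar and D. Turaev, J. Phys. A **47**, 395101 (2014); arXiv:1305.2624.

[14] M. Kac, Bull. Am. Math. Soc. **53**, 1002 (1947).

[15] J. D. Meiss, Chaos **7**, 139 (1997).

[16] J. Pöschel, Commun. Pure Appl. Math. **35**, 653 (1982).

[17] V. F. Lazutkin, *KAM Theory and Semiclassical Approximations to Eigenfunctions* (Springer, 1993).

[18] V. I. Arnold, V. V. Kozlov and A. I. Neishtadt, *Mathematical Aspects of Classical and Celestial Mechanics*, 3rd ed. (Springer, 2006), Sec. 6.3.
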